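\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\K}{\mathcal K_{N,q}}
\newcommand{\HH}{\mathcal H}
\newcommand{\U}{\mathcal U}
\newcommand{\1}{\mathbf 1}
\newcommand{\Var}{\operatorname{Var}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}

\begin{document}
\title[Reverse HLS inequalities for arbitrary kernels]{An inverse Gaussian entropy inequality and the critical exponent in reverse Hardy--Littlewood--Sobolev inequalities for arbitrary kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

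\begin{abstract}
We prove a sharp entropy inequality for sums of independent nonnegative random variables. Equality holds for inverse Gaussian laws, and Shannon's entropy power inequality on the line is a limiting case. We use it to determine exactly when concentration occurs in the reverse Hardy--Littlewood--Sobolev inequality with an arbitrary kernel, which is equivalent to an entropy power inequality for the R\'enyi entropy of order $q<1$ in $\R^N$. If $q\le(N-1)/(N+1)$, the best constant is the one produced by Dirac masses and it is not attained. For every larger $q$ it is strictly smaller and is attained by bounded functions.
\end{abstract}

\keywords{Reverse Hardy--Littlewood--Sobolev inequalities; entropy power inequality; R\'enyi entropy; inverse Gaussian law; concentration; free energy.}
\subjclass[2020]{Primary: 26D15, 94A17; Secondary: 35A23, 49J40, 60E15.}
\maketitle

Let $N\ge1$ and $0<q<1$. Throughout the paper we write
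$$
r:=\frac q{1-q}\,,\qquad\|f\|_q:=\Big(\int_{\R^N}f^q\,dx\Big)^{1/q}\,.
$$
Our subject is the minimization problem
$$
\K:=\inf\left\{\frac{\|f*g\|_q}{\|f\|_q\,\|g\|_1+\|f\|_1\,\|g\|_q}\,:\ 0\le f,g\in\mathrm L^1\cap\mathrm L^q(\R^N)\,,\ f,g\not\equiv0\right\}.
$$
The reverse H\"older inequality $\int W\rho\,dx\ge(\int W^{-r}dx)^{-1/r}\,\|\rho\|_q$ is an equality for $W=\rho^{q-1}$. Hence $\K$ is also the largest constant such that
\begin{equation}\label{eq:kernel}
\iint_{\R^N\times\R^N}f(x)\,W(x-y)\,g(y)\,dx\,dy\ge\K\,\frac{\|f\|_q\,\|g\|_1+\|f\|_1\,\|g\|_q}{\big(\int_{\R^N}W^{-r}\,dx\big)^{1/r}}
\end{equation}
for all such $f,g$ and \emph{all} measurable kernels $W:\R^N\to[0,\infty]$. On nonnegative functions, $\|\cdot\|_q$ is superadditive (the reverse Minkowski inequality). So $\|f*g\|_q\ge\|f\|_q\,\|g\|_1$, and $\K\ge1/2$.

An upper bound comes from concentration. Let $\sigma$ be a bounded, compactly supported probability density with $\|\sigma\|_q=1$. Then $\sigma_\ell:=\ell^{-N}\sigma(\cdot/\ell)$ satisfies $\|\sigma_\ell\|_q=\ell^{N/r}$. Given $A,B>0$, take $R$ large, $\epsilon$ small, $t=R^{-N/r}$ and
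$$
f=(1-A't)\,\sigma_\epsilon+A't\,\sigma_R\,,\qquad g=(1-B't)\,\sigma_\epsilon+B't\,\sigma_R\,,
$$
where $A'\in(0,A]$ and $B'\in(0,B]$ are adjusted so that $\|f\|_q=A$ and $\|g\|_q=B$. Since $f*g\le\sigma_\epsilon*\sigma_\epsilon+(A+B)\,t\,\sigma_\epsilon*\sigma_R+AB\,t^2\,\sigma_R*\sigma_R$, we get
\begin{equation}\label{eq:dirac}
\limsup_{R\to\infty}\,\limsup_{\epsilon\to0}\,\|f*g\|_q\le A+B\,.
\end{equation}
Thus $\K\le1$. The question is whether anything does better than a Dirac mass surrounded by a thin cloud. We answer it for all $N$ and $q$.

\begin{theorem}\label{main}
Let $N\ge1$ and $q\in(0,1)$. The inequality
\begin{equation}\label{eq:main}
\|f*g\|_q\ge\|f\|_q\,\|g\|_1+\|f\|_1\,\|g\|_q
\end{equation}
holds for all nonnegative $f,g\in\mathrm L^1\cap\mathrm L^q(\R^N)$, that is, $\K=1$, if and only if
$$
q\le\frac{N-1}{N+1}\,.
$$
In this range there is no minimizer for $\K$. If $q>(N-1)/(N+1)$, then $\K$ is attained by a pair of bounded, symmetric non-increasing functions.
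\end{theorem}

The critical exponent is neither $1-2/N$ nor $N/(N+2)$, the familiar thresholds of fast diffusion. It lies strictly between them. It is the exponent for which the power $q-1$ of a Cauchy density is a quadratic polynomial.

Reaching this exponent requires a new inequality of Shannon type, which is our second main result. Let $\U$ be the class of random variables $U\ge0$ whose law consists of a density $p$ on $(0,\infty)$ and possibly an atom at $0$, and which satisfy $m:=\E U>0$ and $\E[U\log(1+U)]<\infty$. For $U\in\U$ we set
$$
\HH[U]:=-\int_0^\infty u\,p(u)\,\log\Big(\frac{u^{3/2}\,p(u)}m\Big)\,du\ \in[-\infty,\infty)\,.
$$
The \emph{inverse Gaussian} law with mean $t>0$ and variance $t/\kappa$ is the law of a first passage time of Brownian motion with drift. Its density is $t\,u^{-3/2}\,k_\kappa(u,t)$, where
$$
k_\kappa(u,t):=\sqrt{\frac\kappa{2\pi}}\,\exp\Big(-\frac{\kappa\,(u-t)^2}{2\,u}\Big)\,.
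$$
For fixed $\kappa$ these laws form a convolution semigroup in $t$; see~\cite{Tw}.

\begin{theorem}\label{IG}
If $U_1,U_2\in\U$ are independent, then
\begin{equation}\label{eq:IG}
\HH[U_1+U_2]\ge\HH[U_1]+\HH[U_2]\,.
\end{equation}
Equality holds if $U_1$ and $U_2$ are inverse Gaussian with the same ratio of variance to mean.
\end{theorem}

When the $U_i$ are concentrated near large means, \eqref{eq:IG} turns into the entropy power inequality on the line (Remark~\ref{rem:shannon}). The latter is therefore the limit of a sharp inequality with non-Gaussian optimizers.

\medskip
Reverse Hardy--Littlewood--Sobolev (HLS) inequalities with kernel $|x|^\lambda$, $\lambda>0$, were established in the conformally invariant case by J.~Dou and M.~Zhu~\cite{DZ}; see also~\cite{NN}. J.~Dolbeault, R.L.~Frank and F.~Hoffmann~\cite{DFH} (see also~\cite{CDDFH}) showed that, with $\alpha$ fixed by scaling,
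\begin{equation}\label{eq:rHLS}
\iint_{\R^N\times\R^N}\rho(x)\,|x-y|^\lambda\,\rho(y)\,dx\,dy\ge\mathcal C_{N,\lambda,q}\,\|\rho\|_1^\alpha\,\|\rho\|_q^{2-\alpha}
\end{equation}
holds with a positive constant exactly when $q>N/(N+\lambda)$, and asked whether optimizing sequences can develop a Dirac mass. This was shown to happen for $\lambda=4$, $N\ge6$ and an explicit interval of $q$ in~\cite{CDFL}. Inequality~\eqref{eq:kernel} is the version of~\eqref{eq:rHLS} in which the kernel is free. Indeed, taking $W=\mu+|x|^\lambda$ and optimizing over $\mu>0$ yields~\eqref{eq:rHLS} in its whole range, though not with the constant that is optimal for this particular kernel. Theorem~\ref{main} settles the concentration question for~\eqref{eq:kernel}.

The sharp reverse Young inequality of H.J.~Brascamp and E.H.~Lieb~\cite{BL} bounds $\|f*g\|_q$ from below by norms with exponents between $q$ and $1$. Bounds with the same exponent on both sides are known as R\'enyi entropy power inequalities. If $X$ has density $f$, its R\'enyi entropy is $h_q(X)=r\log\|f\|_q$, and~\eqref{eq:main} reads
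$$
e^{h_q(X+Y)/r}\ge e^{h_q(X)/r}+e^{h_q(Y)/r}
$$
for independent $X$ and $Y$. By~\eqref{eq:dirac}, this is the exact lower bound on $h_q(X+Y)$ for every prescribed pair of values of $h_q(X)$ and $h_q(Y)$. The corresponding statements for the orders $0$ and $1$ are the Brunn--Minkowski and Shannon--Stam inequalities. The problem for other orders is discussed in~\cite{WM,MMX}, and results for orders above one can be found in~\cite{BC,BM,Li}. For orders below one, inequalities were proved for log-concave densities in~\cite{MM} and for $s$-concave densities in~\cite{LMM}. The latter paper also shows that, for general densities, the inequality of~\cite{BC} has no analogue with a constant independent of the dimension and of the number of summands. Very recently, H.~Wu and Y.~Li~\cite{WL} proved that the exponents in~\cite{Li,MM} become sharp as $N\to\infty$. Theorem~\ref{main} makes no concavity assumption and is exact in each dimension.

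Concerning Theorem~\ref{IG}, a maximum entropy property of inverse Gaussian laws, of the same nature as~\eqref{eq:upper} below, is due to G.S.~Mudholkar and L.~Tian~\cite{MT}. Entropy power inequalities for weighted entropies were considered in~\cite{SYK}. We have not found~\eqref{eq:IG} in the literature.

\medskip
As in~\cite{DFH}, the inequalities have a meaning for the aggregation-diffusion equation $\partial_t\rho=\Delta\rho^q+\nabla\cdot(\rho\,\nabla W*\rho)$, whose \emph{free energy} is
$$
\mathcal F_W[\rho]:=\frac12\iint_{\R^N\times\R^N}\rho(x)\,W(x-y)\,\rho(y)\,dx\,dy-\frac1{1-q}\int_{\R^N}\rho^q\,dx\,.
$$
In the field of a point mass $M$, a cloud with no self-interaction has the equilibrium density $(r/(MW))^{r+1}$ and the free energy $-(r/M)^r\int W^{-r}dx$. Up to the critical exponent, and only there, this crude picture gives a lower bound for the nonlocal problem, whatever the kernel.

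\begin{corollary}\label{cor:free}
The bound
\begin{equation}\label{eq:free}
\mathcal F_W[\rho]\ge-\Big(\frac rM\Big)^r\int_{\R^N}W^{-r}\,dx\,,\qquad M=\int_{\R^N}\rho\,dx>0\,,
\end{equation}
holds for all kernels $W\ge0$ and all $0\le\rho\in\mathrm L^1\cap\mathrm L^q(\R^N)$ if and only if $q\le(N-1)/(N+1)$.
\end{corollary}

In this range, \eqref{eq:kernel} gives $\mathcal F_W[\rho]\ge M\,(\int W^{-r}dx)^{-1/r}\,\|\rho\|_q-(r+1)\,\|\rho\|_q^q$, and~\eqref{eq:free} follows by minimizing over $\|\rho\|_q$. The converse is proved in Section~\ref{sec:add}, together with the sharpness of~\eqref{eq:free} at large mass.

Theorem~\ref{IG} is proved in Section~\ref{sec:IG}. Theorem~\ref{main} is the combination of Propositions~\ref{prop:valid} and~\ref{prop:exist}. We do not determine the value of $\K$ above the critical exponent, nor whether inverse Gaussian laws are the only cases of equality in~\eqref{eq:IG}.

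\section{The entropy inequality on the half-line}\label{sec:IG}

Let $d\omega=u^{-1/2}\,du$ on $(0,\infty)$. To $U\in\U$ we associate $F(u):=u^{3/2}\,p(u)/m$. Then $F\,d\omega$ is a probability measure, the size-biased law of $U$, and
$$
\HH[U]=-\,m\int F\log F\,d\omega=-\,\E[U\log F(U)]\,.
$$
Expressions of this type are understood to vanish on $\{U=0\}$. We collect some elementary facts. By Jensen's inequality,
\begin{equation}\label{eq:gibbs}
\HH[U]\le-\,\E[U\log\widetilde F(U)]
\end{equation}
for every probability density $\widetilde F$ with respect to $\omega$ such that $U\log\widetilde F(U)$ is integrable. The choice $\widetilde F=k_\kappa(\cdot,m)$ gives
\begin{equation}\label{eq:upper}
\HH[U]\le\frac m2\,\log\frac{2\pi}\kappa+\frac\kappa2\,\Var U\qquad\text{for all }\kappa>0\,.
\end{equation}
For the inverse Gaussian law with variance $m/\kappa$ this is an equality, so $\HH[U]=\frac m2\log(2\pi e/\kappa)$. As this is linear in $m$, the last assertion of Theorem~\ref{IG} follows. Dilations act by
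\begin{equation}\label{eq:scaling}
\HH[c\,U]=c\,\HH[U]+\tfrac12\,c\,m\log c\,.
\end{equation}
Finally, $\E[U\log(\pi(1+U))]-\HH[U]$ is $m$ times the relative entropy of $F\,d\omega$ with respect to the probability measure $d\omega/(\pi(1+u))$. Therefore $\HH$ is well defined. Since relative entropy is weakly lower semi-continuous, we also have
\begin{equation}\label{eq:usc}
\limsup_{n\to\infty}\HH[U_n]\le\HH[U]
\end{equation}
whenever $U_n,U\in\U$, $U_n\to U$ in law and the variables $U_n\log(1+U_n)$ are uniformly integrable.

We shall work in the following classes. For $\kappa>0$, let $\U_\kappa$ be the set of all $U\in\U$ with finite variance such that $F>0$ on $(0,\infty)$ and
$$
G(b):=e^{\kappa/(2b)}\,F(1/b)\quad\text{is log-convex on }(0,\infty)\,.
$$
A function $\psi$ is concave on $(0,\infty)$ if and only if $b\,\psi(1/b)$ is. So, in terms of the \emph{potential} $V(u):=-\,u\log F(u)$, the condition means that $V-\kappa\,u^2/2$ is concave. The classes increase with $\kappa$, and $c\,U\in\U_{\kappa/c}$ if $U\in\U_\kappa$.

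Let $U\in\U_\kappa$. Since $p$ is integrable, $\int_1^\infty G(b)\,b^{-1/2}\,db<\infty$. Hence all supporting lines of $\log G$ have negative slope, and $G$ decreases to $0$. In particular $V-\kappa\,u^2/2$ is positive near $0$, so it is concave on $[0,\infty)$ if we set $V(0):=0$. The supporting line at $1/u_0$ gives a bound $F\ge a\,k_\kappa(\cdot,t)$, with equality at $u_0$, for some $a,t>0$. Integrating against $\omega$ shows that $a\le1$. Consequently,
\begin{equation}\label{eq:apriori}
F\le\sqrt{\kappa/(2\pi)}\,,\qquad-\,C\,u\le V(u)\le C\,(1+u^2)\,,\qquad\HH[U]=\E V(U)\in\R\,.
\end{equation}

The proof of Theorem~\ref{IG} rests on two lemmas. The first one is the heart of the matter.

\begin{lemma}\label{lem:closure}
If $U_1,U_2\in\U_\kappa$ are independent, then $U_1+U_2\in\U_\kappa$.
\end{lemma}

\begin{proof}
\emph{Step 1.} On $(0,\infty)$, the density of the sum is $p_1*p_2$ plus a nonnegative combination of $p_1$ and $p_2$ due to the atoms. Sums of log-convex functions are log-convex, so only $p_1*p_2$ has to be considered. It is finite everywhere, since the $p_i$ are integrable and locally bounded on $(0,\infty)$. We have $p_i(u)=m_i\,u^{-3/2}\,e^{-\kappa u/2}\,G_i(1/u)$. Put $b=1/s$ and substitute $1/u=b+w^2$, so that $1/(s-u)=b+b^2/w^2$. This gives
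$$
s^{3/2}\,e^{\kappa s/2}\,(p_1*p_2)(s)=2\,m_1m_2\int_0^\infty G_1(b+w^2)\,G_2\Big(b+\frac{b^2}{w^2}\Big)\Big(1+\frac b{w^2}\Big)\,dw\,.
$$
The substitution $w\mapsto b/w$ turns the term with $b/w^2$ into the term with $1$, with $G_1$ and $G_2$ exchanged. It is therefore enough to prove that $T(b):=\Theta(b,b)$ is log-convex, where
$$
\Theta(x,\beta):=\int_0^\infty G_1(x+w^2)\,G_2(x+\beta^2/w^2)\,dw\,.
$$
Each $G_i$ is an increasing limit of maxima of finitely many decreasing exponentials $e^{\ell_j}$, and such a maximum is the decreasing limit of $(\sum_je^{n\ell_j})^{1/n}$. Log-convexity passes to pointwise limits. We may thus assume that the $G_i$ are smooth and that $\tau_i:=-\,2\,(\log G_i)'$ satisfies $C^{-1}\le\tau_i\le C$ and $-\,C\le\tau_i'\le0$. This justifies the differentiations and integrations by parts below.

\smallskip\noindent\emph{Step 2.} Fix $b>0$ and let $\bar w=b/w$. From now on $G_1,\tau_1,\tau_1'$ are evaluated at $b+w^2$, and $G_2,\tau_2,\tau_2'$ at $b+\bar w^2$. We write
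$$
\langle Z\rangle:=\int_0^\infty Z\,G_1\,G_2\,dw\,,\qquad A:=\frac{\tau_1+\tau_2}2\,,\qquad\xi:=\sqrt{\tau_1}\,w\,,\qquad\zeta:=\sqrt{\tau_2}\,\bar w\,.
$$
At the point $(b,b)$ we have $\partial_x\Theta=-\langle A\rangle$, $\partial_\beta\Theta=-\langle\zeta^2\rangle/b$ and
$$
\partial_x^2\Theta=\Big\langle A^2+\frac{|\tau_1'|+|\tau_2'|}2\Big\rangle\,,\qquad\partial_x\partial_\beta\Theta=\frac{\langle A\,\zeta^2+\bar w^2\,|\tau_2'|\rangle}b\,,\qquad\partial_\beta^2\Theta=\langle\tau_1\tau_2\rangle=\frac{\langle\xi^2\zeta^2\rangle}{b^2}\,.
$$
For the last formula, write $\partial_\beta\Theta=-\int_0^\infty G_1(x+\beta^2/v^2)\,(\tau_2G_2)(x+v^2)\,dv$ with $v=\beta/w$, differentiate, and return to the variable $w$. For $c\in\R$, let $Y:=(c-A)_+$. Then
\begin{equation}\label{eq:T}
\begin{aligned}
T''+2\,c\,T'+c^2\,T&\ge\Big\langle(A-c)^2+\frac{2\,(A-c)\,\zeta^2}b+\frac{\xi^2\zeta^2}{b^2}\Big\rangle+\frac2b\,\big\langle\bar w^2\,|\tau_2'|\big\rangle\\
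&\ge\frac2b\,\big\langle Y\,(\xi\zeta-\zeta^2)+\bar w^2\,|\tau_2'|\big\rangle\,.
\end{aligned}
\end{equation}
The second inequality is obvious where $A\ge c$, and follows from $Y^2+\xi^2\zeta^2/b^2\ge2\,Y\xi\zeta/b$ elsewhere. If the right side is nonnegative for every $c$, then $(T')^2\le T\,T''$ and we are done.

\smallskip\noindent\emph{Step 3.} Let $D=w\,\frac d{dw}$. Since $D(w\,G_1G_2)=(1-\xi^2+\zeta^2)\,w\,G_1G_2$, we have
\begin{equation}\label{eq:ibp}
\langle(\xi^2-\zeta^2-1)\,Z\rangle=\langle DZ\rangle
\end{equation}
for every bounded, locally Lipschitz $Z$ such that $DZ$ grows at most polynomially in $w$ and $\bar w$. As in Stein's method, we choose the test function by solving the equation that would make $\xi\zeta-\zeta^2$ an exact derivative if the $\tau_i$ were constant. Consider the Mills ratio
$$
\Psi(z):=\int_0^\infty e^{-zy-y^2/2}\,dy\,,\qquad\text{for which}\quad\Psi'=z\,\Psi-1<0\quad\text{and}\quad\Psi+z\,\Psi'=\Psi''>0\,,
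$$
and put $\chi:=\zeta\,\Psi(\xi+\zeta)$. Then $0<\chi<1$, $\partial_\xi\chi=\zeta\,\Psi'<0$ and $\partial_\zeta\chi=\Psi+\zeta\,\Psi'\ge\Psi''>0$. Since the $\tau_i$ are non-increasing, $D\xi\le\xi$ and $D\zeta\ge-\,\zeta$. Hence
$$
D\chi\ge\xi\,\partial_\xi\chi-\zeta\,\partial_\zeta\chi=\zeta\,(\xi-\zeta)\,\Psi'-\chi=(\xi^2-\zeta^2-1)\,\chi-(\xi\zeta-\zeta^2)\,.
$$
We multiply by $Y\ge0$ and use~\eqref{eq:ibp} with $Z=Y\chi$ to obtain
$$
\langle Y\,(\xi\zeta-\zeta^2)\rangle\ge\langle\chi\,DY\rangle\,.
$$
Finally, $DA=w^2\,\tau_1'-\bar w^2\,\tau_2'\le\bar w^2\,|\tau_2'|$, so that $\chi\,DY\ge-\,\bar w^2\,|\tau_2'|$ almost everywhere. The right side of~\eqref{eq:T} is indeed nonnegative.
\end{proof}

The second lemma states that inverse Gaussian laws minimize $\HH/m$ in $\U_\kappa$. Its proof adapts the level set argument of F.~Nicola and P.~Tilli~\cite{NT} and of A.~Kulikov~\cite{Ku}.

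\begin{lemma}\label{lem:lower}
If $U\in\U_\kappa$ has mean $m$, then $\HH[U]\ge\frac m2\log(2\pi e/\kappa)$.
\end{lemma}

\begin{proof}
By~\eqref{eq:scaling} we may take $\kappa=1$. For $a>0$, let $\phi(a):=F(a^2)$ and $\phi_0(a):=(2\pi)^{-1/2}e^{-a^2/2}$. Both have integral $1/2$ over $(0,\infty)$, and the claim is that $\int\phi\log\phi\,da\le\int\phi_0\log\phi_0\,da$. Let $\mu(y):=|\{\phi>y\}|$ and $\mu_0(y):=|\{\phi_0>y\}|$. The function $\phi$ is locally Lipschitz, $\phi(0_+)=0$, and $\bar y:=\sup\phi\le(2\pi)^{-1/2}$.

For $0<y<\bar y$, choose a connected component $(a_-,a_+)$ of $\{\phi>y\}$. Then $0<a_-<a_+<\infty$ and $z:=a_+-a_-\le\mu(y)$. The function
$$
\psi(a):=y\,\exp\Big(\tfrac12\,z^2-\tfrac12\,\big(a-a_-a_+/a\big)^2\Big)
$$
equals $y$ at $a_\pm$. In the variable $b=a^{-2}$, the function $\log\psi+a^2/2$ is affine, while $\log\phi+a^2/2$ is convex. Thus $y\le\phi\le\psi$ on $[a_-,a_+]$. For almost every $y$, the derivative $\phi'$ exists and is nonzero on $\{\phi=y\}$, and then
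$$
|\phi'(a_\pm)|\le|\psi'(a_\pm)|=y\,z\,\frac{a_++a_-}{a_\pm}\,,\qquad\text{so that}\qquad\sum_{\phi(a)=y}\frac1{|\phi'(a)|}\ge\frac1{y\,z}\ge\frac1{y\,\mu(y)}\,.
$$
By the area formula, $-\,\mu'\ge1/(y\,\mu)$ almost everywhere on $(0,\bar y)$. As $\mu$ is non-increasing, so is $\mu^2-\mu_0^2=\mu^2+2\log y+\log(2\pi)$ on this interval. Moreover $\mu=0$ beyond $\bar y$, and $\int\mu\,dy=\int\mu_0\,dy$. Hence there is a $y_0>0$ such that $\mu\ge\mu_0$ on $(0,y_0)$ and $\mu\le\mu_0$ on $(y_0,\infty)$. We conclude that
$$
\int_0^\infty(\phi\log\phi-\phi_0\log\phi_0)\,da=\int_0^\infty(\mu-\mu_0)\,\log(y/y_0)\,dy\le0\,.
$$
The integrals converge absolutely by~\eqref{eq:apriori}.
\end{proof}

We now minimize a penalized form of~\eqref{eq:IG} alternately in $U_1$ and $U_2$, in the spirit of the Blahut--Arimoto algorithm. Each round improves the concavity constant $\kappa$. Classes of semi-log-convex functions have been used to regularize Gaussian extremal problems, for instance in~\cite{NaTs}.

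\begin{proof}[Proof of Theorem~\ref{IG}]
Fix $\epsilon\in(0,1)$. For independent $U_1,U_2\in\bigcup_\kappa\U_\kappa$, let $S=U_1+U_2$, $m=m_1+m_2$, $x=(\Var S)/m$ and
$$
J[U_1,U_2]:=\frac{(1-\epsilon)\,\HH[S]-\HH[U_1]-\HH[U_2]}m+\frac\epsilon2\,\big(x+\log(2\pi)\big)\,.
$$

\noindent\emph{Step 1.} Let $\kappa\ge1$ and $\kappa':=(1-\epsilon)\,\kappa+\epsilon\le\kappa$. We claim that any pair in $\U_\kappa$ can be replaced by a pair in $\U_{\kappa'}$ without increasing $J$.

By Lemma~\ref{lem:closure}, $S\in\U_\kappa$. Let $V$ be its potential and
$$
\Phi(u):=(1-\epsilon)\,\E\big[V(u+U_2)-V(U_2)\big]+\frac\epsilon2\,u^2\,,\qquad u\ge0\,.
$$
Then $\Phi(0)=0$ and $\Phi-\kappa'u^2/2$ is concave on $[0,\infty)$. Using this for $u\le1$ and~\eqref{eq:apriori} for $u\ge1$, we get $\Phi(u)/u\ge\epsilon\,u/2-C$. So for $\beta\ge0$ we can define
$$
F_\beta(u):=Z_\beta^{-1}\,e^{-(\Phi(u)+\beta)/u}\,,\qquad n(\beta):=m_1\int_0^\infty u^{-3/2}\,F_\beta(u)\,du\,,
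$$
where $Z_\beta$ is such that $\int F_\beta\,d\omega=1$. The function $n$ is continuous from $[0,\infty)$ to $(0,\infty]$. It tends to $0$ at infinity. Indeed, for any $L>0$ the region $u>L$ contributes at most $m_1/L$, and the region $u<L$ contributes $O(e^{-\beta/L}/Z_\beta)=O(e^{-\beta/(2L)})$. If $n(0)\le1$ we take $\beta=0$. Otherwise we take $\beta$ such that $n(\beta)=1$. In both cases $n(\beta)\le1$ and $\beta\,n(\beta)=\beta$.

Let $\widetilde U_1$ be independent of $U_2$, with density $m_1\,u^{-3/2}F_\beta$ and an atom of mass $1-n(\beta)$ at $0$. It has mean $m_1$ and belongs to $\U_{\kappa'}$. By~\eqref{eq:gibbs},
$$
\HH[U_1]-\E\Phi(U_1)\le\beta+m_1\log Z_\beta=\HH[\widetilde U_1]-\E\Phi(\widetilde U_1)\,.
$$
Again by~\eqref{eq:gibbs}, $\HH[\widetilde U_1+U_2]\le\E V(\widetilde U_1+U_2)$, whereas $\HH[S]=\E V(S)$. Therefore
$$
m\,\big(J[\widetilde U_1,U_2]-J[U_1,U_2]\big)\le\E\Phi(\widetilde U_1)-\E\Phi(U_1)-\HH[\widetilde U_1]+\HH[U_1]\le0\,.
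$$
The new pair still lies in $\U_\kappa$. Repeating the construction for the second variable proves the claim.

\smallskip\noindent\emph{Step 2.} We show that $j:=\inf J$ is nonnegative. For a pair in $\U_\kappa$, apply Lemmas~\ref{lem:closure} and~\ref{lem:lower} to $S$, and~\eqref{eq:upper} with parameter $1/x$ to $U_1$ and $U_2$. This gives
\begin{equation}\label{eq:Jlower}
2\,J[U_1,U_2]\ge\epsilon\,(x-1)-\log x-(1-\epsilon)\log\kappa\,.
\end{equation}
Iterating Step 1, we find a minimizing sequence of pairs in $\U_{\kappa_n}$ with $\kappa_n\to1$. Let $x_n$ be the corresponding values of $x$. By~\eqref{eq:Jlower}, $j>-\infty$. On the other hand, \eqref{eq:scaling} yields
$$
j\le J[U_1/x,U_2/x]=J[U_1,U_2]-\frac\epsilon2\,(x-1-\log x)\,.
$$
Hence $x_n\to1$, and~\eqref{eq:Jlower} shows that $j\ge0$. For a fixed pair we now let $\epsilon\to0$ and obtain~\eqref{eq:IG} on $\bigcup_\kappa\U_\kappa$.

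\smallskip\noindent\emph{Step 3.} We remove the regularity assumption. We may suppose that $\HH[U_1]$ and $\HH[U_2]$ are finite, and we first assume that the variances are finite.

For $U\in\U$ with finite variance, let $U^\kappa$ be, conditionally on $U=t$, inverse Gaussian with mean $t$ and variance $t/\kappa$, with $U^\kappa=0$ if $t=0$. Then $\E U^\kappa=m$, $\E(U^\kappa-U)^2=m/\kappa$, and $U^\kappa$ is associated with
$$
F^\kappa(u)=\int k_\kappa(u,t)\,F(t)\,d\omega(t)\,.
$$
Since $e^{\kappa/(2b)}\,k_\kappa(1/b,t)$ is an exponential function of $b$, we have $U^\kappa\in\U_\kappa$. By the semigroup property, the sum of independent copies of $U_1^\kappa$ and $U_2^\kappa$ has the law of $S^\kappa$. In view of Step 2 and~\eqref{eq:usc}, it suffices to prove that $\liminf_{\kappa\to\infty}\HH[U^\kappa]\ge\HH[U]$ when $\HH[U]$ is finite. We have
$$
\int k_\kappa(u,t)\,d\omega(t)=\nu(\kappa\,u)\,,\qquad\nu(y):=\sqrt{\frac y{2\pi}}\int_0^\infty e^{-y\,(1-v)^2/2}\,\frac{dv}{\sqrt v}\,.
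$$
Splitting the integral at $v=1/2$ shows that $\nu$ is bounded and tends to $1$ at infinity. Jensen's inequality and $\int k_\kappa(u,t)\,d\omega(u)=1$ give
$$
\int F^\kappa\log F^\kappa\,d\omega\le\int F\log F\,d\omega+\int F^\kappa(u)\,\log_+\nu(\kappa\,u)\,d\omega(u)\,.
$$
The last term tends to $0$, because $F^\kappa d\omega$ converges weakly to $F\,d\omega$, which has no mass at $0$. This proves~\eqref{eq:IG} for finite variances.

In general, apply the result to $U_i\,\1_{\{U_i\le R\}}$ and let $R\to\infty$. The right side of~\eqref{eq:IG} converges by dominated convergence, and~\eqref{eq:usc} takes care of the left side.
\end{proof}

\section{The range of validity}\label{sec:valid}

Note that $q\le(N-1)/(N+1)$ is the same as $r\le(N-1)/2$.

\begin{proposition}\label{prop:valid}
Let $N\ge1$ and $q\in(0,1)$.
\begin{enumerate}
\item If $r>(N-1)/2$, then~\eqref{eq:main} fails for some radial $f=g$. In particular, $\K<1$.
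\item If $r\le(N-1)/2$, then~\eqref{eq:main} holds, with strict inequality if $f,g\not\equiv0$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{prop:valid}. Part (1)]
The assumption means that $\gamma:=2N/(2r+1)<2$. We have $\gamma\,r=N-\gamma/2$ and $\gamma\,(r+1)=N+\gamma/2$. Fix $\lambda>N/r$ and, for $R>4$, let
$$
V(x):=\max\big\{1,\,|x|^\gamma,\,R^{\gamma-\lambda}\,|x|^\lambda\big\}\,,\qquad\rho:=V^{-r-1}\in\mathrm L^1\cap\mathrm L^q(\R^N)\,.
$$
Since $\rho\,V=\rho^q=V^{-r}$, the reverse H\"older inequality gives $\|\rho*\rho\|_q\le\|\rho\|_q^{1-q}\int V\,(\rho*\rho)\,dx$. It therefore suffices to show that, for large $R$,
\begin{equation}\label{eq:Q}
Q:=\int_{\R^N}V\,(\rho*\rho)\,dx-2\,\|\rho\|_1\,\|\rho\|_q^q<0\,.
\end{equation}
By symmetry, $Q=2\int\rho(x)\,I(x)\,dx$ with
$$
I(x):=\int_{|y|\le|x|}\rho(y)\,\Big(\frac{V(x+y)+V(x-y)}2-V(x)-V(y)\Big)\,dy\,.
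$$
Below, $c$ and $C$ denote positive constants independent of $R$. We have $V(x\pm y)\le(1+|y|/|x|)^\lambda\,V(x)$ and $\rho(y)\le|y|^{-N-\gamma/2}$. As $\gamma<2$, this implies
$$
\rho(x)\,I(x)\le C\,V(x)^{-r}\,|x|^{-\gamma/2}\,.
$$
The integral of the right side over $\{|x|\le2\}\cup\{|x|\ge R/2\}$ is bounded uniformly in $R$.

Now let $2\le|x|\le R/2$ and $|y|\le|x|$. Then $V(x)=|x|^\gamma$, $V(y)\ge|y|^\gamma$ and $V(x\pm y)\le|x\pm y|^\gamma+\1_{\{|x\pm y|<1\}}$. By concavity,
$$
\frac{|x+y|^\gamma+|x-y|^\gamma}2-|x|^\gamma-|y|^\gamma\le\big(|x|^2+|y|^2\big)^{\gamma/2}-|x|^\gamma-|y|^\gamma\le0\,.
$$
For $|y|\ge|x|/2$, the middle expression is at most $-\,c\,|x|^\gamma$ and $\rho(y)=|y|^{-N-\gamma/2}$. Thus $I(x)\le-\,c\,|x|^{\gamma/2}+C\,|x|^{-N-\gamma/2}$, that is,
$$
\rho(x)\,I(x)\le-\,c\,|x|^{-N}+C\,|x|^{-2N-\gamma}\,.
$$
Altogether $Q\le C-c\log R$, which proves~\eqref{eq:Q}.
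\end{proof}

For the second part we need two known results. The first one can be found in~\cite{WM}, and we recall the short argument. We denote by $f^*$ the symmetric non-increasing rearrangement of $f$.

\begin{lemma}\label{lem:rearr}
If $0\le f,g\in\mathrm L^1(\R^N)$, then $\|f*g\|_q\ge\|f^**g^*\|_q$.
\end{lemma}

\begin{proof}
We have $\int(\rho-t)_+\,dx=\sup_E\big(\int_E\rho\,dx-t\,|E|\big)$. By Riesz's rearrangement inequality \cite[Theorem~3.7]{LL}, this quantity is not larger for $\rho=f*g$ than for $\rho=f^**g^*$. The masses agree, so $\int\min\{f*g,t\}\,dx\ge\int\min\{f^**g^*,t\}\,dx$. It remains to integrate against $q\,(1-q)\,t^{q-2}\,dt$.
\end{proof}

The second one is the Shannon--Stam inequality~\cite{St,CS}; see also~\cite[Section~2.2]{MMX}. Let $X_1$ and $X_2$ be independent random vectors in $\R^N$ with bounded densities and finite second moments, and let $h$ denote the differential entropy. Then $e^{2h(X_1+X_2)/N}\ge e^{2h(X_1)/N}+e^{2h(X_2)/N}$, and equality forces $X_1$ and $X_2$ to be Gaussian. By concavity of the logarithm, we get Lieb's form~\cite{Lieb} of the inequality: for $u_1,u_2>0$ and $u_0=u_1+u_2$,
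\begin{equation}\label{eq:EPI}
u_0\,\Big(h(X_1+X_2)-\frac N2\log u_0\Big)\ge\sum_{i=1}^2u_i\,\Big(h(X_i)-\frac N2\log u_i\Big)\,,
\end{equation}
again with equality only for Gaussians.

We shall use~\eqref{eq:EPI} with \emph{random} weights, and Theorem~\ref{IG} will control their laws. The weights are chosen in analogy with the classical representation of Student laws as mixtures of Gaussians, which was used for the R\'enyi maximizers in~\cite{JV}.

\begin{proof}[Proof of Proposition~\ref{prop:valid}. Part (2)]
By homogeneity and Lemma~\ref{lem:rearr}, we may assume that $f_1:=f$ and $f_2:=g$ are symmetric non-increasing probability densities. We may also assume that $f_0:=f_1*f_2\in\mathrm L^q(\R^N)$. For $i=0,1,2$, let $V_i:=(f_i/\|f_i\|_q)^{q-1}$, with values in $(0,\infty]$. Then
$$
f_i=\|f_i\|_q\,V_i^{-r-1}\,,\qquad\int_{\R^N}V_i^{-r}\,dx=1\,,\qquad\int_{\R^N}V_i\,f_i\,dx=\|f_i\|_q\,.
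$$

\noindent\emph{Step 1.} To ensure integrability we truncate. For large $n$, let $E_i:=\{f_i>1/n\}$ if $i=1,2$, and let $E_0:=\R^N$. For $i=0,1,2$, set
$$
Z_i(u):=\int_{E_i}e^{-V_i/u}\,dx\,,\qquad\Lambda_i(u):=u\log\big(u^{-N/2}\,Z_i(u)\big)\,,\qquad I_i:=\int_{E_i}V_i^{-r}\,dx\,.
$$
Then $c\,e^{-C/u}\le Z_i(u)\le C\,u^r$, so $|\Lambda_i(u)|\le C\,(1+u\log(1+u))$. Moreover, since $\int_0^\infty u^{-r-1}e^{-v/u}\,du=\Gamma(r)\,v^{-r}$, the functions
$$
F_i(u):=\frac{u^{-r-1/2}\,Z_i(u)}{\Gamma(r)\,I_i}
$$
are probability densities with respect to $\omega$.

For $i=1,2$, let $(X_i,U_i)$ be independent pairs with densities proportional to $u^{-r-2}\,e^{-V_i(x)/u}$ on $E_i\times(0,\infty)$. Direct integration shows the following.
\begin{itemize}
\item The density of $X_i$ is proportional to $f_i\,\1_{E_i}$.
\item Given $U_i=u$, the density of $X_i$ is $e^{-V_i/u}\,\1_{E_i}/Z_i(u)$.
\item The density of $U_i$ is proportional to $u^{-r-2}Z_i(u)$, which is $O(u^{-r-2})$. Thus $U_i\in\U$, its associated function is $F_i$, and $m_i=\E V_i(X_i)/r$.
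\end{itemize}

\noindent\emph{Step 2.} For $u_1,u_2>0$ and $u_0=u_1+u_2$, define
\begin{multline*}
\delta_n(u_1,u_2):=\E\big[V_0(X_1+X_2)-V_1(X_1)-V_2(X_2)\,\big|\,U_1=u_1,\,U_2=u_2\big]\\+\Lambda_0(u_0)-\Lambda_1(u_1)-\Lambda_2(u_2)\,.
\end{multline*}
Under the conditional law, $X_1$ and $X_2$ are independent, and
$$
u_i\,h(X_i)=\E V_i(X_i)+u_i\log Z_i(u_i)\,,\qquad u_0\,h(X_1+X_2)\le\E V_0(X_1+X_2)+u_0\log Z_0(u_0)\,,
$$
the second relation being Jensen's inequality. Hence $\delta_n(u_1,u_2)$ is at least the difference of the two sides of~\eqref{eq:EPI}. In particular $\delta_n\ge0$.

\smallskip\noindent\emph{Step 3.} Let $\theta:=(N-1)/2-r\ge0$ and $U_0:=U_1+U_2$. The definition of $\HH$, and~\eqref{eq:gibbs} with $\widetilde F=F_0$, give
\begin{align*}
\HH[U_i]&=-\,\E\Lambda_i(U_i)-\theta\,\E[U_i\log U_i]+m_i\log\big(\Gamma(r)\,I_i\big)\,,\qquad i=1,2\,,\\
\HH[U_0]&\le-\,\E\Lambda_0(U_0)-\theta\,\E[U_0\log U_0]+(m_1+m_2)\log\Gamma(r)\,.
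\end{align*}
Since $U_0\log U_0\ge U_1\log U_1+U_2\log U_2$, Theorem~\ref{IG} implies
$$
\E\big[\Lambda_0(U_0)-\Lambda_1(U_1)-\Lambda_2(U_2)\big]\le-\,m_1\log I_1-m_2\log I_2\,.
$$
As $n\to\infty$, monotone convergence gives $I_i\to1$, $r\,m_i=\E V_i(X_i)\to\|f_i\|_q$ and $\E V_0(X_1+X_2)\to\|f_0\|_q$. Therefore
\begin{equation}\label{eq:remainder}
\|f_0\|_q-\|f_1\|_q-\|f_2\|_q\ge\limsup_{n\to\infty}\E\,\delta_n(U_1,U_2)\ge0\,.
\end{equation}

\noindent\emph{Step 4.} It remains to prove strictness. By monotone convergence again, the densities of $U_1$ and $U_2$ converge pointwise to positive functions, and $\delta_n$ converges pointwise to the function $\delta_\infty$ obtained with $E_1=E_2=\R^N$. By Fatou's lemma and~\eqref{eq:remainder}, it suffices to show that $\delta_\infty>0$ everywhere.

For $i=1,2$, the monotonicity of $f_i$ gives $V_i(x)\ge c\,|x|^{N/r}$. So the densities $e^{-V_i/u}/Z_i(u)$ are bounded with finite second moments, and Step 2 applies to $\delta_\infty$. If $\delta_\infty$ vanished at some point, we would have equality in~\eqref{eq:EPI}, and $V_1$ would be a quadratic polynomial. Since $2\,r<N$, this contradicts $\int V_1^{-r}\,dx=1$.
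\end{proof}

\begin{remark}
If $q\le1-2/N$, then $\theta\ge1/2$ and Theorem~\ref{IG} can be avoided. Indeed, $\HH[U]+\frac12\,\E[U\log U]$ is $m$ times the differential entropy of the size-biased law of $U$, and its superadditivity follows from the concavity of the entropy. Theorem~\ref{IG} is what carries the proof beyond $1-2/N$, which includes the whole range in dimension $N=2$, and up to the critical exponent.

At the critical exponent no room is left, for a reason that can be seen on a formal level. If $f_1$ and $f_2$ are the Cauchy densities $c_N\,t_i\,(t_i^2+|x|^2)^{-(N+1)/2}$, then $(X_i,U_i)$ is the place and time at which a Brownian motion in $\R^{N+1}$ first hits a hyperplane. Given $U_i$, the vector $X_i$ is Gaussian, and $U_i$ is the driftless limit of inverse Gaussian variables. Both ingredients of the proof are then saturated, but the Cauchy densities do not belong to $\mathrm L^q(\R^N)$.
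\end{remark}

\section{Minimizers and concentration}\label{sec:exist}

By Lemma~\ref{lem:rearr}, homogeneity and a common dilation, there is a sequence of pairs of symmetric non-increasing probability densities such that
\begin{equation}\label{eq:minseq}
\|f_j\|_q\to A\,,\qquad\|g_j\|_q\to B\,,\qquad A+B=1\,,\qquad\|f_j*g_j\|_q\to\K\,.
\end{equation}
The next result describes all such sequences. In contrast with the quartic kernel of~\cite{CDFL}, concentration is never partial in the cases below.

\begin{proposition}\label{prop:exist}
Let $f_j,g_j$ be symmetric non-increasing probability densities satisfying~\eqref{eq:minseq}.
\begin{enumerate}
\item If $q>(N-1)/(N+1)$, then a subsequence converges almost everywhere to a pair of bounded probability densities which is a minimizer for $\K$.
\item If $q\le(N-1)/(N+1)$ and $A,B>0$, then $f_j$ and $g_j$ converge weakly to the Dirac mass at the origin.
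\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1.} We begin as in the relaxation argument of~\cite{DFH}. Monotonicity gives $f_j,g_j\le C\min\{|x|^{-N},|x|^{-N/q}\}$. By Helly's theorem, along a subsequence, $f_j\to f$ and $g_j\to g$ on $\R^N\setminus\{0\}$. The convergence holds in $\mathrm L^1$ outside every ball centered at the origin, and in $\mathrm L^q$ inside every such ball. So mass can only be lost at the origin, and the $\mathrm L^q$ norm only at infinity. We measure these losses by
$$
a:=1-\|f\|_1\,,\quad b:=1-\|g\|_1\,,\quad A_\infty:=\big(A^q-\|f\|_q^q\big)^{1/q}\,,\quad B_\infty:=\big(B^q-\|g\|_q^q\big)^{1/q}\,,
$$
and claim that
\begin{equation}\label{eq:split}
\K^q\ge\|f*g+b\,f+a\,g\|_q^q+(A_\infty+B_\infty)^q\,.
\end{equation}
Identifying radial functions with their profiles, we have for $|x|>2\,\eta>0$
$$
f_j*g_j(x)\ge\int_{|y|>\eta,\,|x-y|>\eta}f_j(x-y)\,g_j(y)\,dy+f_j(|x|+\eta)\int_{|y|<\eta}g_j\,dy+g_j(|x|+\eta)\int_{|y|<\eta}f_j\,dy\,.
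$$
Letting $j\to\infty$ and then $\eta\to0$ gives $\liminf_jf_j*g_j\ge f*g+b\,f+a\,g$ almost everywhere. Next, given $\epsilon\in(0,1/2)$, choose $\eta$ so large that all $f_j$ and $g_j$ have mass at least $1-\epsilon$ in $\{|y|<\eta\}$. For $|x|\ge R\ge\eta/\epsilon$, the same inequality shows that $f_j*g_j(x)\ge(1-\epsilon)\,(f_j+g_j)((1+\epsilon)\,x)$. By the reverse Minkowski inequality,
$$
\liminf_{j\to\infty}\int_{|x|\ge R}(f_j*g_j)^q\,dx\ge\frac{(1-\epsilon)^q}{(1+\epsilon)^N}\,(A_\infty+B_\infty)^q\,.
$$
We apply Fatou's lemma on $\{|x|<R\}$, let $R\to\infty$ and then $\epsilon\to0$. This proves~\eqref{eq:split}.

\smallskip\noindent\emph{Step 2.} Let $s:=\|f\|_q+\|g\|_q$, $s_\infty:=A_\infty+B_\infty$ and
$$
d:=\Big(\|f*g\|_q-\K\,\big(\|f\|_q\,\|g\|_1+\|f\|_1\,\|g\|_q\big)\Big)+(1-\K)\,\big(b\,\|f\|_q+a\,\|g\|_q\big)\,.
$$
Both terms of $d$ are nonnegative. The reverse Minkowski inequality gives $\|f*g+b\,f+a\,g\|_q\ge\K\,s+d$. Applied to the two-component vectors $(\|f\|_q,A_\infty)$ and $(\|g\|_q,B_\infty)$, it gives $s^q+s_\infty^q\ge(A+B)^q=1$, with equality only if these vectors are proportional. Thus
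$$
\K^q\ge(\K\,s+d)^q+s_\infty^q\ge\K^q\,(s^q+s_\infty^q)\ge\K^q\,.
$$
It follows that $d=0$, that $(1-\K)\,s_\infty=0$, and that the two vectors are proportional.

In case (2), $d=0$ and the strict inequality in Proposition~\ref{prop:valid} force $f\equiv0$ or $g\equiv0$. The two vectors are nonzero and proportional, so both $f$ and $g$ vanish. This applies to every subsequence, and the assertion follows.

In case (1) we have $\K<1$, hence $s_\infty=0$, $\|f\|_q=A$ and $\|g\|_q=B$. Since $\max\{A,B\}\le\lim_j\|f_j*g_j\|_q<1$, both $A$ and $B$ are positive. Now $d=0$ says that $(f,g)$ is a minimizer and that $a=b=0$.

\smallskip\noindent\emph{Step 3.} We show that this minimizer is bounded. For a measurable set $E$ and $t\in[0,1)$, let $f_t:=(1-t\,\1_E)\,f$. By the reverse Minkowski inequality,
$$
\|f*g\|_q\ge\|f_t*g\|_q+t\,B\int_Ef\,dx\ge\K\,\big(\|f_t\|_q+B\,\|f_t\|_1\big)+t\,B\int_Ef\,dx\,,
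$$
with equality at $t=0$. Differentiating at $t=0$, we obtain
$$
(1-\K)\,B\int_Ef\,dx\le\K\,A^{1-q}\int_Ef^q\,dx\,.
$$
As $E$ is arbitrary, $f$ is bounded. The same argument applies to $g$.
\end{proof}

\section{Further consequences}\label{sec:add}

We first complete the proof of Corollary~\ref{cor:free}. Let $q>(N-1)/(N+1)$, take $V$ and $\rho$ as in~\eqref{eq:Q}, and let $M=\|\rho\|_1$ and $W=r\,V/M$. Since $\rho$ is even,
$$
\mathcal F_W[\rho]<r\,\|\rho\|_q^q-(r+1)\,\|\rho\|_q^q=-\int_{\R^N}V^{-r}\,dx=-\Big(\frac rM\Big)^r\int_{\R^N}W^{-r}\,dx\,,
$$
so~\eqref{eq:free} fails. In the complementary range, the bound is asymptotically exact for individual kernels, without any assumption of homogeneity or radial symmetry.

\begin{proposition}
Let $0<q\le(N-1)/(N+1)$. Let $W:\R^N\to[0,\infty)$ be continuous and even, with $W(0)=0$ and $W^{-r}\in\mathrm L^1(\R^N)$. Then
$$
\lim_{M\to\infty}M^r\,\inf\big\{\mathcal F_W[\rho]\,:\ 0\le\rho\in\mathrm L^1\cap\mathrm L^q(\R^N)\,,\ \|\rho\|_1=M\big\}=-\,r^r\int_{\R^N}W^{-r}\,dx\,.
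$$
\end{proposition}

\begin{proof}
The lower bound is~\eqref{eq:free}. For the upper bound, let $\psi\ge0$ be bounded with compact support, $t=M^{-r-1}$ and $\rho=(M-t\,\|\psi\|_1)\,\sigma_\epsilon+t\,\psi$. Since $M\,t=t^q=M^{-r}$,
$$
\limsup_{\epsilon\to0}\mathcal F_W[\rho]\le M^{-r}\int_{\R^N}\big(W\,\psi-(r+1)\,\psi^q\big)\,dx+O(M^{-2r-2})\,.
$$
We multiply by $M^r$, let $M\to\infty$, and then let $\psi$ increase to $(r/W)^{r+1}$.
\end{proof}

We close with two comments on Theorem~\ref{IG}.

\begin{remark}\label{rem:shannon}
The Shannon--Stam inequality was not used in Section~\ref{sec:IG}, and on the line it follows from~\eqref{eq:IG}. Let $X_1,X_2$ be independent bounded real random variables with bounded densities, let $u_1,u_2>0$, and put $U_i=L^2\,u_i+L\,X_i$. A change of variables shows that
$$
\lim_{L\to\infty}L^{-2}\,\HH[U_i]=u_i\,\big(h(X_i)-\tfrac12\log u_i\big)\,,
$$
and likewise for the sum. In the limit, \eqref{eq:IG} is exactly~\eqref{eq:EPI} with $N=1$.
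\end{remark}

\begin{remark}
The power $3/2$ in the definition of $\HH$ is the largest one for which~\eqref{eq:IG} holds. Replacing it by $3/2+\eta$ amounts to subtracting $\eta\,\E[U\log U]$. Since $\E[U\log U]$ is strictly superadditive, the inequality persists for $\eta<0$, and inverse Gaussian laws violate it for every $\eta>0$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BC} S.G.~Bobkov and G.P.~Chistyakov, \emph{Entropy power inequality for the R\'enyi entropy}, IEEE Trans. Inform. Theory \textbf{61} (2015), 708--714.

\bibitem{BM} S.G.~Bobkov and A.~Marsiglietti, \emph{Variants of the entropy power inequality}, IEEE Trans. Inform. Theory \textbf{63} (2017), 7747--7752.

\bibitem{BL} H.J.~Brascamp and E.H.~Lieb, \emph{Best constants in Young's inequality, its converse, and its generalization to more than three functions}, Adv. Math. \textbf{20} (1976), 151--173.

\bibitem{CS} E.A.~Carlen and A.~Soffer, \emph{Entropy production by block variable summation and central limit theorems}, Comm. Math. Phys. \textbf{140} (1991), 339--371.

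\bibitem{CDDFH} J.A.~Carrillo, M.G.~Delgadino, J.~Dolbeault, R.L.~Frank and F.~Hoffmann, \emph{Reverse Hardy--Littlewood--Sobolev inequalities}, J. Math. Pures Appl. \textbf{132} (2019), 133--165.

\bibitem{CDFL} J.A.~Carrillo, M.G.~Delgadino, R.L.~Frank and M.~Lewin, \emph{Fast diffusion leads to partial mass concentration in Keller--Segel type stationary solutions}, Math. Models Methods Appl. Sci. \textbf{32} (2022), 831--850.

\bibitem{DFH} J.~Dolbeault, R.L.~Frank and F.~Hoffmann, \emph{Reverse Hardy--Littlewood--Sobolev inequalities}, arXiv:1803.06151.

\bibitem{DZ} J.~Dou and M.~Zhu, \emph{Reversed Hardy--Littlewood--Sobolev inequality}, Int. Math. Res. Not. (2015), no.~19, 9696--9726.

\bibitem{JV} O.~Johnson and C.~Vignat, \emph{Some results concerning maximum R\'enyi entropy distributions}, Ann. Inst. H. Poincar\'e Probab. Statist. \textbf{43} (2007), 339--351.

\bibitem{Ku} A.~Kulikov, \emph{Functionals with extrema at reproducing kernels}, Geom. Funct. Anal. \textbf{32} (2022), 938--949.

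\bibitem{Li} J.~Li, \emph{R\'enyi entropy power inequality and a reverse}, Studia Math. \textbf{242} (2018), 303--319.

\bibitem{LMM} J.~Li, A.~Marsiglietti and J.~Melbourne, \emph{Further investigations of R\'enyi entropy power inequalities and an entropic characterization of $s$-concave densities}, arXiv:1901.10616.

\bibitem{Lieb} E.H.~Lieb, \emph{Proof of an entropy conjecture of Wehrl}, Comm. Math. Phys. \textbf{62} (1978), 35--41.

\bibitem{LL} E.H.~Lieb and M.~Loss, \emph{Analysis}, 2nd ed., Amer. Math. Soc., Providence, RI, 2001.

\bibitem{MMX} M.~Madiman, J.~Melbourne and P.~Xu, \emph{Forward and reverse entropy power inequalities in convex geometry}, arXiv:1604.04225.

\bibitem{MM} A.~Marsiglietti and J.~Melbourne, \emph{On the entropy power inequality for the R\'enyi entropy of order $[0,1]$}, IEEE Trans. Inform. Theory \textbf{65} (2019), 1387--1396.

\bibitem{MT} G.S.~Mudholkar and L.~Tian, \emph{An entropy characterization of the inverse Gaussian distribution and related goodness-of-fit test}, J. Statist. Plann. Inference \textbf{102} (2002), 211--221.

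\bibitem{NaTs} S.~Nakamura and H.~Tsuji, \emph{A generalized Legendre duality and Gaussian saturation}, arXiv:2409.13611.

\bibitem{NN} Q.A.~Ng\^o and V.H.~Nguyen, \emph{Sharp reversed Hardy--Littlewood--Sobolev inequality on $\R^n$}, Israel J. Math. \textbf{220} (2017), 189--223.

\bibitem{NT} F.~Nicola and P.~Tilli, \emph{The Faber--Krahn inequality for the short-time Fourier transform}, Invent. Math. \textbf{230} (2022), 1--30.

\bibitem{St} A.J.~Stam, \emph{Some inequalities satisfied by the quantities of information of Fisher and Shannon}, Information and Control \textbf{2} (1959), 101--112.

\bibitem{SYK} Y.~Suhov, S.~Yasaei Sekeh and M.~Kelbert, \emph{Entropy-power inequality for weighted entropy}, arXiv:1502.02188.

\bibitem{Tw} M.C.K.~Tweedie, \emph{Statistical properties of inverse Gaussian distributions. I}, Ann. Math. Statist. \textbf{28} (1957), 362--377.

\bibitem{WM} L.~Wang and M.~Madiman, \emph{Beyond the entropy power inequality, via rearrangements}, IEEE Trans. Inform. Theory \textbf{60} (2014), 5116--5137.

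\bibitem{WL} H.~Wu and Y.~Li, \emph{Dimension-uniform sharpness in R\'enyi entropy power inequalities}, arXiv:2612.24538.

\end{thebibliography}
\end{document}
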